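# Short proofs of periodic band inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zworski derived an effective Hamiltonian for an electron coupled to a chiral cavity mode, and described its gaps, Dirac cones and Chern numbers. We prove their convergence theorem from one quadratic-form inequality and one Gaussian integral, with an explicit error bound. We also give elementary proofs of their other four theorems. Two further arguments show that the lowest Dirac cone exists, and that the second and third bands form an isolated pair, at every nonzero coupling.

## 1. Setting and results

Let $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, $D=-i\partial$ and $A=(D_w-iw)/\sqrt2$. Inner products are linear in the first variable. For $k\in\mathbb R^2$, $J>0$, $\lambda\in\mathbb R$ and a real periodic potential $V$, consider on $L^2(\mathbb T^2_x\times\mathbb R_w)$

$$H_J(k)=|D_x-k|^2+J(A-\lambda\mathcal D_k)^*(A-\lambda\mathcal D_k)+V(x),$$

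where $\mathcal D_k=(D_{x_1}-k_1)-i(D_{x_2}-k_2)$. Put $B=2\lambda^2$ and $W=e^{B\Delta/4}V$. The effective Hamiltonian of [GZ] is the Weyl-quantized operator

$$H(k)=|D_x-k|^2+W^{\rm w}\big(x_1-B(D_{x_2}-k_2),\,x_2\big)\quad\text{on }L^2(\mathbb T^2).$$

Let $e_m=e^{im\cdot x}/2\pi$ and $V=\sum\widehat V(n)e^{in\cdot x}$. The Weyl quantization of $e^{in\cdot x}f(\xi)$ sends $e_m$ to $f(m+n/2)e_{m+n}$, so

$$H(k)e_m=|m-k|^2e_m+\sum_n\widehat V(n)\,e^{-B|n|^2/4}\,e^{-iBn_1(m_2-k_2+n_2/2)}\,e_{m+n}.\tag{1}$$

Write $E_j^J(k)$ and $E_j(k)$ for the eigenvalues of $H_J(k)$ and $H(k)$, in increasing order with multiplicity. Our theorems are numbered as in [GZ], and each implies its counterpart there. The first is the main convergence theorem, $E_j^J=E_j+O(1/J)$.

**Theorem 1.** Let $V$ be real and bounded, and put $v=\|V\|_\infty$. If $E_j^J(k)<E<J-v$, then

$$0\le E_j(k)-E_j^J(k)\le\frac{v^2}{J-v-E}.$$

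In the other theorems $V=V_0(\cos x_1+\cos x_2)$. Put $\gamma=V_0e^{-B/4}$, $k_0=(\frac12,\frac12)$ and $g(B)=\min_k(E_2-E_1)(k)$.

**Theorem 2.**

(a) If $|\gamma|\le\frac1{12}$, then $g(B)$ and $(E_2-E_1)(k_0)$ both lie within $8\gamma^2$ of $|\gamma|\,\big||\cos\frac B4|-|\sin\frac B4|\big|$.

(b) There is $c>0$, independent of $B$, such that $g(B)=(E_2-E_1)(k_0)$ whenever $|\gamma|<c$.

Say that bands $j,j+1$ *form a cone* if, for some $\mu$ and some $\nu\neq0$, their values at $k_0+\kappa$ are

$$\mu\pm|\nu||\kappa|+O(|\kappa|^2).\tag{2}$$

**Theorem 3.** Let $B$ be an odd multiple of $\pi$.

(a) Every eigenvalue of $H(k_0)$ has even multiplicity.

(b) For $\gamma$ outside a locally finite subset of $\mathbb R$, two disjoint pairs of bands form cones. For small $\gamma\ne0$ these are the pairs $1,2$ and $3,4$.

(c) Bands $1,2$ form a cone for every $\gamma\ne0$.

**Theorem 4.** Let $B=2\pi\ell$, $\ell\in\mathbb Z$. Suppose that $j\ge(3+36|\gamma|)^2$, or that $j\ge4$ and $|\gamma|\le\frac14$. Then $E_j(k)=E_{j+1}(k)$ for some $k$. In particular, no finite set of bands with largest index $j$ is isolated.

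**Theorem 5.** Let $B=2\pi\ell$ and $\gamma\ne0$. Then $E_1<E_2$ and $E_3<E_4$ for all $k$. The Bloch bundle of band 1 has Chern number $-\ell$, and that of bands $2,3$ has Chern number $-2\ell$.

### Previous work and what is new

Tan and Devakul [TD] introduced the model and found the band inversion. The displaced oscillator and the lattice model used below go back to their work. The only earlier proofs of the five theorems that I know are those of Guo and Zworski [GZ]. Guo [G] subsequently obtained the lowest cone for large $\gamma$, with the asymptotics of the splitting, by Agmon estimates and WKB analysis.

The simplifications are as follows.

- **Theorem 1.** The proof in [GZ] uses two successive Grushin reductions, a finite cover of the band structure, local frames and a Neumann series. The lemma in §2 replaces all of these. The resulting bound is independent of $B$ and needs no smoothness of $V$.
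- **Theorem 2(a).** The same lemma replaces three further Grushin problems.
- **Theorem 3(a,b).** We keep the idea of anticommuting symmetries from [GZ], and that of continuation in the coupling from [FW, DL]. A diagonal reflection reduces the cone to one number. Only a $2\times2$ matrix has to be diagonalized, and the persistence result of [DL] is not needed.
- **Theorem 4.** Three comparisons replace the infinite chains of intersections in [GZ].

Two statements appear to be new. Theorem 3(c) proves the conjecture "$p_1=0$" of [GZ], with no exceptional nonzero couplings. Theorem 5 proves isolation for all $\gamma\neq0$, which [GZ] expected but obtained only for small or large $|\gamma|$. I do not prove their conjecture "$p_2=2$", that the second cone stays in bands $3,4$.

The exact equality in Theorem 2(b) is stated in [GZ], but the argument there compares gaps only up to $O(\gamma^2)$. It needs additional work, which is done in §6. Nothing else depends on that section.

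Besides the min–max principle, we use textbook perturbation theory and one-dimensional Floquet theory. These facts are stated where they are needed.

## 2. Proof of Theorem 1

The following is a quadratic residual bound of a type familiar in matrix analysis (compare [M]).

**Lemma.** Let $K$ be self-adjoint and bounded below, with compact resolvent. Let $P$ be an orthogonal projection commuting with $K$, and suppose $K\ge L$ on $\ker P$. Let $V$ be self-adjoint with $\|V\|\le v$. Let $\lambda_j$ be the eigenvalues of $K+V$, and $\mu_j$ those of its compression $C=P(K+V)|_{\operatorname{ran}P}$. Then, for $E<L-v$ and $j\le\operatorname{rank}P$,

$$\min\Big(E,\ \mu_j-\frac{v^2}{L-v-E}\Big)\le\lambda_j\le\mu_j.$$

*Proof.* The upper bound is min–max. Put $\delta=L-v-E$. For $f\in\operatorname{ran}P$ and $f'\in\ker P$, the only cross term in the quadratic form of $K+V$ at $f+f'$ is

$$2\operatorname{Re}\langle Vf,f'\rangle\ge-\frac{v^2}{\delta}\|f\|^2-\delta\|f'\|^2.$$

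Hence $K+V\ge(C-v^2/\delta)\oplus E$ as forms, and min–max gives the lower bound. ∎

Take $K=H_J(k)-V$ and $b=\sqrt2\lambda$, so that $b^2=B$. On the Fourier mode $e_m$, with $\xi=m-k$, the operator $K$ is the displaced harmonic oscillator

$$|\xi|^2+\tfrac J2\big((D_w-b\xi_1)^2+(w-b\xi_2)^2-1\big).$$

Its eigenvalues are $|\xi|^2+Jr$, $r=0,1,\dots$, so $K$ has compact resolvent. Its ground state is

$$\phi_m(w)=\pi^{-1/4}e^{ib\xi_1w}e^{-(w-b\xi_2)^2/2}.$$

Let $P$ project onto the closed span of the orthonormal vectors $e_m\otimes\phi_m$. Then $P$ commutes with $K$, and $K\ge J$ on $\ker P$. Completing the square gives

$$
\begin{aligned}
\langle V(e_m\otimes\phi_m),\,e_{m+n}\otimes\phi_{m+n}\rangle
&=\widehat V(n)\,\frac{e^{-Bn_2^2/4}}{\sqrt\pi}\int e^{-ibn_1w}\,e^{-(w-b(\xi_2+n_2/2))^2}\,dw\\
&=\widehat V(n)\,e^{-B|n|^2/4}\,e^{-iBn_1(\xi_2+n_2/2)}.
\end{aligned}
$$

So the compression of $H_J(k)$ has exactly the matrix (1). The lemma with $L=J$ now gives Theorem 1. ∎

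## 3. Dirac cones: proof of Theorem 3

From now on $V$ is the cosine potential, and we treat $\gamma$ and $B$ as independent real parameters. In the basis $f_m=e^{iBk_2m_1}e_m$, formula (1) becomes the operator $h(k)=|m-k|^2+\gamma T_B$ on $\ell^2(\mathbb Z^2)$, where

$$2T_Bf_m=e^{-iBm_2}f_{m+(1,0)}+e^{iBm_2}f_{m-(1,0)}+f_{m+(0,1)}+f_{m-(0,1)}.$$

Note that $\|T_B\|\le2$. With $p_i$ denoting multiplication by $m_i-\frac12$,

$$h(k_0+\kappa)=h(k_0)-2\kappa\cdot p+|\kappa|^2.\tag{3}$$

The spectrum is $\mathbb Z^2$-periodic in $k$ and $2\pi$-periodic in $B$. It is even in each of $B$, $\gamma$ and $k$: use complex conjugation, $f_m\mapsto(-1)^{m_1+m_2}f_m$ and $f_m\mapsto f_{-m}$, respectively. It is therefore also even in $\kappa=k-k_0$.

In the rest of this section we may take $B=\pi$.

**Part (a).** The unitary involutions

$$Rf_m=f_{(1-m_1,m_2)},\qquad Sf_m=(-1)^{m_1m_2}f_{(m_2,m_1)}$$

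commute with $h(k_0)$. Indeed, $R$ preserves the horizontal and vertical parts of $T_\pi$, and $S$ exchanges them. The involution $R'=SRS$ sends $f_m$ to $(-1)^{m_1}f_{(m_1,1-m_2)}$, so $RR'=-R'R$. Thus $R'$ exchanges the even ($R=1$) and odd ($R=-1$) parts of each eigenspace. This proves (a).

**The shape of a crossing.** Let $\mu$ be an eigenvalue of multiplicity exactly two, with even unit eigenvector $\psi$. In the basis $\psi,R'\psi$,

$$R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The compression of $2p_2$ to this eigenspace commutes with $R$ and anticommutes with $R'$. It therefore equals $\nu R$, where

$$\nu=\langle2p_2\psi,\psi\rangle.$$

Conjugating by $S$ shows that $2p_1$ compresses to $\nu R'$. So the compression of $2\kappa\cdot p$ has eigenvalues $\pm|\nu||\kappa|$.

Under a relatively bounded symmetric perturbation of size $O(|\kappa|)$, an isolated eigenvalue moves by the eigenvalues of the compressed perturbation, up to $O(|\kappa|^2)$ [K, Chapters II and VII]. By (3), the expansion (2) holds. Hence *a double eigenvalue with $\nu\ne0$ gives a cone.*

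**Part (b).** We use Rellich's theorem [K, Theorem VII.3.9]. If $K$ is self-adjoint with compact resolvent and $T$ is bounded and self-adjoint, then $K+\gamma T$ has an orthonormal eigenbasis $\psi_n(\gamma)$ with eigenvalues $\mu_n(\gamma)$, all real-analytic on $\mathbb R$.

Apply this to $h(k_0)$ on the even subspace. The eigenvalue equation shows that $|p|^2\psi_n(\gamma)$ is analytic. Hence so is $\nu_n(\gamma)=\langle2p_2\psi_n,\psi_n\rangle$.

At $\gamma=0$ the lowest even eigenspace has the basis $(f_{(0,n)}+f_{(1,n)})/\sqrt2$, $n=0,1$. The compressions of $T_\pi$ and $2p_2$ to it are

$$\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

Call the two branches starting there $\mu_\pm$. Differentiating the eigenvalue equation at $\gamma=0$ shows that $\psi_\pm(0)$ are eigenvectors of the first matrix, with eigenvalues $\mu'_\pm(0)$. Thus

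$$\mu_\pm(0)=\tfrac12,\qquad\mu_\pm'(0)=\pm\tfrac1{\sqrt2},\qquad\nu_\pm(0)=\mp\tfrac1{\sqrt2}.$$

So neither branch coincides identically with another branch, and neither $\nu_\pm$ vanishes identically.

Since $|\mu_n'|\le2$ and $\mu_n(0)\to\infty$, only finitely many branches can meet $\mu_\pm$ over a bounded interval. By analyticity, outside a locally finite set of $\gamma$, both $\mu_\pm$ are simple in the even subspace and have $\nu_\pm\ne0$. They give two cones. For small $\gamma\ne0$ they are the two lowest even eigenvalues. This proves (b), and with it all of [GZ, Theorem 3].

**Part (c).** We combine reflection symmetry with positivity, in the spirit of [HH]. Assume $\gamma<0$. Identify $f_m$ with the vector-valued function whose component $n=m_2$ is $e^{i(m_1-1/2)y}/\sqrt{2\pi}$ and whose other components vanish. Then $h(k_0)$ acts on $2\pi$-antiperiodic functions $u=(u_n(y))_{n\in\mathbb Z}$ by

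$$(h(k_0)u)_n=-u_n''+\big((n-\tfrac12)^2+\gamma(-1)^n\cos y\big)u_n+\tfrac\gamma2(u_{n+1}+u_{n-1}).\tag{4}$$

Here $p_1=D_y$, and $R$ is $y\mapsto-y$. On $[0,\pi]$, even functions satisfy a Neumann condition at $0$ and a Dirichlet condition at $\pi$. For odd functions the conditions are interchanged.

In either problem, replacing each $u_n$ by $|u_n|$ does not increase the quadratic form. So if $u$ is a real ground state, then so is $|u|$.

A nonnegative ground state satisfies $u_n''\le C_nu_n$. By Gronwall's inequality, a component that vanishes together with its derivative at one point of $[0,\pi]$ vanishes identically. By (4) its neighbours, and hence all components, would then vanish. So every component is positive on $(0,\pi)$ and has $(u_n(0),u_n'(0))\ne(0,0)$.

Applying this to $|u|-u$ shows that every real ground state has one strict sign. Two such states cannot be orthogonal, so the ground state of each problem is simple. By (a), $E_1(k_0)$ has multiplicity exactly two.

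Let $u$ and $\tilde u$ be the even and odd ground states that are positive on $(0,\pi)$. They lie in $H^2_{\rm loc}(\mathbb R;\ell^2)$, and (4) shows that their Wronskian $\omega=\sum_n(u_n\tilde u_n'-u_n'\tilde u_n)$ is constant. Integrating over a period gives

$$2\langle\partial_y\tilde u,u\rangle=2\pi\omega(0)=2\pi\sum_nu_n(0)\tilde u_n'(0)>0.$$

So the compression of $p_1$ is nonzero, that is, $\nu\ne0$. ∎

## 4. The gap formula: proof of Theorem 2(a)

Assume $0\le\gamma\le\frac1{12}$ and $k=k_0+\kappa\in[0,1]^2$. Let $P$ project onto the span of the four $f_m$ with $m\in\{0,1\}^2$. The compression of $h(k)$ is $\frac12+|\kappa|^2+M$, where $M=P(-2\kappa\cdot p+\gamma T_B)P$. Put

$$a_i=\sqrt{\kappa_i^2+\gamma^2/4},\qquad\sigma=|\sin(B/2)|.$$

At $B=0$ the variables separate, and $M$ has eigenvalues $\pm a_1\pm a_2$. The parameter $B$ enters $\det(z-M)$ only through the two 4-cycles around the square, which together contribute $-\frac18\gamma^4\cos B$. Therefore

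$$\det(z-M)=z^4-2(a_1^2+a_2^2)z^2+(a_1^2-a_2^2)^2+\tfrac14\gamma^4\sigma^2.$$

Write the roots as $\pm s_+,\pm s_-$ with $s_+\ge s_-\ge0$. The first gap $G=s_+-s_-$ satisfies

$$G^2=\gamma^2+2|\kappa|^2-\sqrt{4(\kappa_1^2-\kappa_2^2)^2+\gamma^4\sigma^2}\ \ge\ \gamma^2(1-\sigma),\tag{5}$$

with equality at $\kappa=0$. Note that $1-\sigma=(|\cos\frac B4|-|\sin\frac B4|)^2$.

Let $d_0=\min_m|m-k|^2$. Outside $\{0,1\}^2$ we have $|m-k|^2\ge d_0+1$. Apply the lemma with $L=d_0+1$, $v=2\gamma$ and $E=d_0+\frac13$. For the eigenvalues $\mu_1\le\dots\le\mu_4$ of the compression, it gives

$$\min(d_0+\tfrac13,\ \mu_j-8\gamma^2)\le E_j(k)\le\mu_j.\tag{6}$$

Since $d_0$ is a diagonal entry of the compression, $\mu_1\le d_0$. Hence

$$\min(\tfrac13,\ G-8\gamma^2)\le(E_2-E_1)(k)\le G+8\gamma^2.\tag{7}$$

Together, (5) and (7) prove (a). ∎

## 5. The case $B=2\pi\ell$

As in [GZ], the variables separate. The eigenvalues of $h(k)$ are

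$$F_{mn}(k)=\varepsilon_m(k_1)+\varepsilon_n(k_2),\qquad m,n\ge1,$$

where $\varepsilon_n(t)$ is the $n$th eigenvalue of $(D_y-t)^2+\gamma\cos y$ on $\mathbb R/2\pi\mathbb Z$.

### Proof of Theorem 4

Suppose $E_j<E_{j+1}$ everywhere. By continuity and connectedness, the set $Y=\{(m,n):F_{mn}(k)\le E_j(k)\}$ does not depend on $k$. It has $j$ elements, is closed under lowering either index, and is symmetric (take $k_1=k_2$). So $j\le r^2$, where $r$ is the largest integer with $(r,1)\in Y$.

Each $F_{mn}$ is within $2|\gamma|$ of its value $F^0_{mn}$ at $\gamma=0$. Hence $(m,n)\in Y$ implies $(m',n')\in Y$ whenever the drop $F^0_{mn}-F^0_{m'n'}$ is at least $4|\gamma|$ at some $k$.

The free one-dimensional eigenvalues are $0,1,1,4,4,\dots$ at $t=0$ and $\frac14,\frac14,\frac94,\frac94,\dots$ at $t=\frac12$. So $\varepsilon^0_{m+1}-\varepsilon^0_m$ equals $m$ at one of these points and $0$ at the other.

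Let $a$ be the least positive integer with $a^2\ge4|\gamma|$. For $r\ge2$ consider the moves

$$(r,1)\to(r-1,\,4a-1)\to(r,\,2a)\to(r+1,\,1).$$

Take $k_2=0,\frac12,0$ respectively, and the better choice of $k_1\in\{0,\frac12\}$ each time. The three drops are

$$r-1-(2a-1)^2,\qquad3a^2-a,\qquad a^2.$$

The last two are at least $4|\gamma|$. Since $(r+1,1)\notin Y$, the first is not. Using $a\le1+2\sqrt{|\gamma|}$, we get

$$r<1+(2a-1)^2+4|\gamma|\le3+36|\gamma|,$$

which also holds if $r=1$. Thus $j<(3+36|\gamma|)^2$.

If $|\gamma|\le\frac14$, then $a=1$ and $r\le2$. When $r=2$, the last move excludes $(2,2)$ from $Y$. So $j\le3$. ∎

### Proof of Theorem 5

We use the following facts of Floquet theory [E, Chapters 1, 2 and 4]. The functions $\varepsilon_n$ are even and 1-periodic. On $[0,\frac12]$ they increase strictly for odd $n$ and decrease strictly for even $n$. The numbers $\varepsilon_n(t)$ are the zeros, with multiplicity, of $\mathfrak D(z)-2\cos2\pi t$, where the Hill discriminant $\mathfrak D$ is a real entire function of order $\frac12$.

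**Isolation.** For $\gamma\ne0$ each $\varepsilon_n(t)$ is simple (Ince's theorem). Indeed, the Fourier coefficients of an eigenfunction solve a three-term recurrence. The Wronskian of two $\ell^2$ solutions is constant and tends to zero, so the solutions are proportional.

It follows that $E_1=F_{11}<E_2$. It also follows that $F_{12}$ and $F_{21}$ lie strictly below all the remaining $F_{mn}$, provided that

$$\varepsilon_2(s)-\varepsilon_1(s)<\varepsilon_3(t)-\varepsilon_1(t)\qquad\text{for all }s,t.\tag{8}$$

The left side is largest at $s=0$, so the case $t=0$ follows from simplicity. Let $0<t\le\frac12$, and put $x_n=\varepsilon_n(t)$ and $y_n=\varepsilon_n(0)$. Let $a,b,c,d>0$ be the successive differences in

$$y_1<x_1<x_2<y_2<x_3.$$

We must show that $a<d$. By Hadamard factorization,

$$f(z):=\mathfrak D(z)-2\cos2\pi t=(x_1-z)(x_2-z)(x_3-z)\,Q(z),$$

where $Q$ is positive and decreasing on $(-\infty,x_4)$. We have $f(y_1)=f(y_2)>0$. Also $f'(y_2)\ge0$, because $\mathfrak D\le2=\mathfrak D(y_2)$ just to the left of $y_2$. These two facts give

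$$a(a+b)(a+b+c+d)\le(b+c)cd,\qquad\frac1d\le\frac1c+\frac1{b+c}.$$

The second inequality implies $(b+c)c\le d(b+2c)$ and $c\le2d$. Hence

$$a(a+b)(a+b+c+d)\le d^2(b+c+2d),$$

which is impossible if $a\ge d$. This proves (8).

**Chern numbers.** We follow the conventions of [GZ]. Fibres over $k$ and $k+n$ are identified by multiplication by $e^{in\cdot x}$. A line bundle with a unit frame $\Psi(k)$ over $\mathbb R^2$ has

$$c_1=\frac i{2\pi}\oint_{\partial[0,1]^2}\eta,\qquad\eta=\langle d_k\Psi,\Psi\rangle.$$

Complex line bundles over a circle are trivial. So we can choose smooth unit eigenfunctions $u_n(t,y)$ for $\varepsilon_n(t)$ with $u_n(t+1,y)=e^{iy}u_n(t,y)$. By (1), the potential in $H(k)$ is $\gamma\cos(x_1+2\pi\ell k_2)+\gamma\cos x_2$. The eigenfunction for $F_{mn}$ is therefore

$$\Psi(k)=u_m(k_1,x_1+2\pi\ell k_2)\,u_n(k_2,x_2).$$

It satisfies

$$\Psi(k+(0,1))=e^{ix_2}\Psi(k),\qquad\Psi(k+(1,0))=e^{2\pi i\ell k_2}e^{ix_1}\Psi(k),$$

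so it spans a line bundle $L_{mn}$. The form $\eta$ is periodic in $k_2$ and gains $2\pi i\ell\,dk_2$ when $k_1$ increases by 1. Hence $c_1(L_{mn})=-\ell$. The two bundles in the theorem are $L_{11}$ and $L_{12}\oplus L_{21}$. ∎

## 6. The exact minimum: proof of Theorem 2(b)

The claim is clear for $\gamma=0$. At $B=0$ the gap is $\min_i(\varepsilon_2-\varepsilon_1)(k_i)$, which is smallest at $k_0$ by Floquet monotonicity.

If (b) fails, there is therefore a sequence of parameters with $\gamma\to0^+$, $B\in(0,\pi]$, $B\to B_*$ and $k=k_0+\gamma q\in[0,1]^2$, along which the gap at $k$ is smaller than the gap at $k_0$. By (5) and (7), with $x=2|q_1^2-q_2^2|$,

$$4\min_iq_i^2+\big(x+\sigma-\sqrt{x^2+\sigma^2}\big)\to0.$$

The bracket is at least $\frac12\min(x,\sigma)$. So $\min_i|q_i|\to0$, and $q\to0$ if $B_*\ne0$.

**Smoothness.** For small $(\kappa,\gamma)$, let $\Pi$ be the Riesz projection of $h(k)$ for the circle $|z-\frac12|=1$. It has rank four. Fix $m\in\{0,1\}^2$ and expand $(h(k)-z)^{-1}f_m$ in powers of $\gamma$. The $n$th coefficient is supported within distance $n$ of $m$, so each of its derivatives in $(\kappa,B)$ is bounded by $C^n$ times a polynomial in $n$. Thus $\Pi f_m$ and $h(k)\Pi f_m$ are smooth in $(\kappa,B,\gamma)$.

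After orthonormalizing the four vectors $\Pi f_m$, the operator $h(k)-\frac12-|\kappa|^2$ on $\operatorname{ran}\Pi$ becomes a smooth Hermitian matrix equal to $M+O(|\kappa|^2+\gamma^2)$. Substitute $\kappa=\gamma q$ and divide by $\gamma$. The result is smooth up to $\gamma=0$, where it equals $M$ with $(\kappa,\gamma)$ replaced by $(q,1)$. Symmetric polynomials in any isolated group of its eigenvalues are then smooth.

Put $\delta_j(q,B)=(E_j-E_1)/\gamma$, suppressing the dependence on $\gamma$. These functions are even in $q$ and even in $B$. Passing to a subsequence leaves three cases.

**Case 1: $B_*\ne0$.** At $(q,B,\gamma)=(0,B_*,0)$ the two lower eigenvalues are separated from the two upper ones. So $\delta_2^2$ is smooth nearby, and by (5) its Hessian in $q$ at that point is $4I$. Being even and convex in $q$ on a fixed neighbourhood, it is smallest at $q=0$. This is a contradiction.

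**Preparation for $B_*=0$.** At $(q,B,\gamma)=0$ the eigenvalues are $-1,0,0,1$. So $\tau=\delta_2+\delta_3$ and $\delta_2\delta_3$ are smooth nearby. Put

$$\delta_*=\delta_2(0,0)=\delta_3(0,0),\qquad t=\delta_2(0,B).$$

The smooth even function $B\mapsto(\delta_3-\delta_2)^2(0,B)$ vanishes at $B=0$, and equals $4\sin^2(B/4)$ when $\gamma=0$. Also $\tau(0,B)=2\delta_*+O(B^2)$. Hence

$$\delta_*-t=\big(\tfrac14+o(1)\big)B.\tag{9}$$

**Case 2: $B_*=0$ and $q\to0$.** At $B=\gamma=0$ we have $\tau=\sum_i\sqrt{1+4q_i^2}$. So near the origin

$$\tau(q,B)\ge\tau(0,B)+|q|^2.\tag{10}$$

With $t$ held fixed, let $\Phi(q,\beta)=(\delta_2(q,\beta)-t)(\delta_3(q,\beta)-t)$. This function has uniformly bounded derivatives, is even in $q$ and in $\beta$, and vanishes at $(0,B)$. Since $\delta_2(q,0),\delta_3(q,0)\ge\delta_*$, (9) and (10) give, eventually,

$$\Phi(q,B)=\Phi(q,0)-\Phi(0,0)+O(B^2|q|^2)\ge\big(\delta_*-t-O(B^2)\big)|q|^2\ge0.$$

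By (10), the two factors of $\Phi(q,B)$ also have nonnegative sum. So $\delta_2(q,B)\ge t$, a contradiction.

**Case 3: $B_*=0$ and $|q|$ is bounded away from zero.** Since $\min_i|q_i|\to0$, we have $|a_1-a_2|\ge c'\gamma$ for some $c'>0$.

Let $\lambda_1,\lambda_2$ be the two lowest eigenvalues at the same $k$ but with $B=0$, and let $\psi_1,\psi_2$ be real unit eigenvectors. Put $Z=\gamma(T_B-T_0)$. The sums $\sum_m m_2^2\psi_j(m)^2$ are bounded, because the kinetic energy is. Therefore $\|Z\psi_j\|=O(\gamma B)$ and

$$\langle Z\psi_j,\psi_j\rangle=\gamma\sum_m(\cos Bm_2-1)\,\psi_j(m)\,\psi_j(m+(1,0))=O(\gamma B^2).$$

So $\rho_j:=\langle h(k)\psi_j,\psi_j\rangle=\lambda_j+O(\gamma B^2)$, and $E_1\le\rho_1$.

By (6) at $B=0$,

$$\lambda_2\le\tfrac12+|\kappa|^2-|a_1-a_2|\le d_0+2\min_i a_i=d_0+O(\gamma).$$

Since $\mu_3\ge\frac12+|\kappa|^2$ for every $B$, (6) gives $E_3-\rho_2\ge c'\gamma/2$ eventually.

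There is no spectrum in $(E_2,E_3)$, so $\langle(h(k)-E_2)\psi_2,(h(k)-E_3)\psi_2\rangle\ge0$. This is Temple's inequality, and it reads

$$(\rho_2-E_2)(E_3-\rho_2)\le\|(h(k)-\rho_2)\psi_2\|^2\le\|Z\psi_2\|^2=O(\gamma^2B^2).$$

Consequently, by (9),

$$E_2-E_1\ge\lambda_2-\lambda_1-O(\gamma B^2)\ge\gamma\big(\delta_*-O(B^2)\big)\ge\gamma t.$$

Since $\gamma t$ is the gap at $k_0$, this is again a contradiction. ∎
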